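\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}

\title{An Asymptotically Tight Integrality Gap for $k$-Median\\ and the Power of One Extra Facility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrality gap of the natural linear program for $k$-median is known to lie between $2$ and $3$. We show that $2$ is the right constant, up to an additive term. Call the fractional cost of the clients that use a facility its \emph{load}, and let $\Gamma$ be the largest load; the average load is $\LP/k$. We round the LP in polynomial time to at most $k$ facilities, with expected cost at most $2\cdot\LP+O(\Gamma)$. We also show that, again up to $O(\Gamma)$, one extra facility achieves what any known rounding achieves with a constant number of them. This brings the leading constant strictly below $2$.

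For the lower bound, we give instances with $\Gamma=o(\LP)$ whose gap tends to $2$. Thus the gap is exactly $2$ in the regime where no facility carries a constant fraction of the LP cost. We do not settle the worst-case gap outside this regime.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of $k$-median consists of clients $\C$, facilities $\F$, a metric $d$ on $\C\cup\F$, and an integer $k\ge1$. A solution is a set $S\subseteq\F$ of at most $k$ facilities, and its cost is $\sum_{j\in\C}d(j,S)$. The natural relaxation is
\[
\LP(k):=\min\Big\{\sum_{i,j}d(i,j)x_{ij}\ :\ \sum_i x_{ij}=1\ \ \forall j,\quad 0\le x_{ij}\le y_i\ \ \forall i,j,\quad \sum_i y_i\le k\Big\}.
\]
We write $\LP$ for $\LP(k)$ and $\OPT$ for the integer optimum. We ask how much is lost in rounding this program when the budget $k$ must be respected exactly, or almost exactly.

\subsection{Related Work}

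Charikar et al.~\cite{CGTS} gave the first constant-factor rounding of the LP. Charikar and Li~\cite{CL} improved the factor to $3.25$. Archer, Rajagopalan and Shmoys~\cite{ARS} showed, by an argument that does not run in polynomial time, that the integrality gap is at most $3$. This is the best published bound that we know. A star with $k+1$ leaves gives a lower bound tending to $2$.

A second line of work passes through \emph{bi-point solutions}, which are convex combinations of two integer solutions~\cite{JV,JMS}. Li and Svensson~\cite{LS} rounded them with $O(1)$ extra facilities, and showed how to remove the extra facilities afterwards. Their rounding was refined by Byrka et al.~\cite{BPRST} and by Gowda, Pensyl, Srinivasan and Trinh~\cite{GPST}. The latter paper also proved that the rounding step must lose a factor $\sqrt{\phi}$, where $\phi$ is the golden ratio, even with $o(k)$ extra facilities.

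Recent algorithms avoid that loss. The approximation ratio fell to $2+\eps$~\cite{CGLSS,BGH} and then below $2$~\cite{Buhai,BGH2}. A manuscript of OpenAI~\cite{OAI} gives $1+2/e+\eps$, matching the hardness bound of~\cite{JMS}; see~\cite{HMM} for consequences for facility location. These ratios are measured against $\OPT$. They do not bound the integrality gap, because the final step that enforces the budget is not a rounding of the LP. Against the LP itself, Byrka et al.\ obtain the following.

\begin{theorem}[\cite{BGH2}]\label{thm:pseudo}
There are an absolute constant $c_0$ and a randomized polynomial-time algorithm that opens at most $k+c_0$ facilities and has expected cost at most $1.9999\cdot\LP(k)$.
\end{theorem}

\subsection{Our Work}

Our bounds have an additive term, which we now define.

\begin{definition}[Load]\label{def:load}
Fix an optimal LP solution $(x,y)$, and let $C_j:=\sum_i d(i,j)x_{ij}$. The \emph{load} of a facility $i$ with $y_i>0$ is $\frac1{y_i}\sum_j x_{ij}C_j$. We let $\Gamma$ denote the largest load.
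\end{definition}

The load of $i$ is at most the total LP cost of the clients that use $i$. If $\sum_iy_i=k$, the $y$-weighted average load is $\LP/k$. So $\Gamma=o(\LP)$ whenever the largest load is $o(k)$ times the average.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that opens at most $k$ facilities and has expected cost at most $2\cdot\LP+O(\Gamma)$. The hidden constant is absolute.
\end{theorem}

Our second result reduces any constant number of extra facilities to one.

\begin{theorem}\label{thm:plusone}
Let $\beta\ge3/2$, and let $c\ge1$ be an integer. Suppose that some polynomial-time algorithm opens at most $k+c$ facilities with expected cost at most $\beta\cdot\LP(k)$, on every instance. Then for every $\eps\in(0,1)$ there is a randomized polynomial-time algorithm that opens at most $k+1$ facilities with expected cost at most $(\beta+\eps)\cdot\LP+O(\beta c\,\Gamma/\eps)$.
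\end{theorem}

In the usual star instance, the center has load equal to $\LP$. So that instance does not show that Theorem~\ref{thm:main} is tight, and we give one that does.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is an instance with $\Gamma\le\eps\cdot\LP$ and $\OPT\ge(2-\eps)\LP>0$. There is also an instance with $\Gamma\le\eps\cdot\LP$ in which any $k+1$ facilities cost at least $(1+2/e-\eps)\LP>0$.
\end{theorem}

Together with Theorem~\ref{thm:pseudo}, these results give the following.

\begin{corollary}
Over instances with $\Gamma\le\eps\cdot\LP$, the worst integrality gap tends to $2$ as $\eps\to0$. If $k+1$ facilities are allowed, its limit lies between $1+2/e$ and $1.9999$.
\end{corollary}

The natural goal is to prove $\OPT\le2\cdot\LP$ for every instance, and we fall short of it. When $\Gamma$ is comparable to $\LP$, Theorem~\ref{thm:main} is weaker than the bound of~\cite{ARS}.

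The proofs rest on one parameter of the LP solution, its \emph{excess} $R$. It measures how far the solution is from a union of well-separated clusters of unit mass. If $R$ is large, the LP can give up a constant number of facilities almost for free, and Theorem~\ref{thm:pseudo} applies. If $R$ is small, we round the clusters directly and charge all errors to $O(R)$ units of facility mass.

Several ingredients are taken from earlier work. Filtering comes from~\cite{CGTS}, and matched bundles with dependent rounding come from~\cite{CL,Sri}. The case split on the value of the last few facilities is an LP version of the stability argument of~\cite{CGLSS}. The load is close to the sparsity measures of~\cite{LS,KLS}. The closest rounding steps are the preprocessing routines of~\cite{BGH,BGH2}, which also treat the concentrated part of a client's assignment separately from its tail, but use extra facilities. To obtain exactly $2$ with no extra facility, we divide facilities among clusters by an additively weighted Voronoi rule, so that each cluster's error is second order in its \emph{own} parameters. The last step of our $(k+1)$-rounding adapts the knapsack rounding of~\cite{LS}.

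Section~\ref{sec:round} develops the common framework and proves Theorem~\ref{thm:main}. Section~\ref{sec:plusone} proves Theorem~\ref{thm:plusone}, and Section~\ref{sec:gap} gives the lower bounds. Section~\ref{sec:discussion} describes what remains open.

\section{Rounding Algorithm}\label{sec:round}

\subsection{Preliminaries}

Fix an optimal solution $(x,y)$ and discard the facilities with $y_i=0$. For a set $X$ of facilities, write $y(X)=\sum_{i\in X}y_i$ and $x_j(X)=\sum_{i\in X}x_{ij}$. Definition~\ref{def:load} gives
\begin{equation}\label{eq:load}
\sum_j C_j\,x_j(X)\le\Gamma\,y(X).
\end{equation}
By optimality, every client is assigned to a nearest unit of mass. In particular, if $x_{ij}>0$ and $d(i',j)<d(i,j)$, then $x_{i'j}=y_{i'}$. Also, for any two clients $s$ and $j$, the assignment of $j$ is feasible for $s$, so
\begin{equation}\label{eq:lip}
C_s\le\sum_i x_{ij}\,d(i,s)\le C_j+d(j,s).
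\end{equation}
We may split a facility into co-located copies, dividing $y_i$ and every $x_{ij}$ in the same proportions. This preserves all of the above. Throughout, $K:=40000$; we have not tried to optimize constants.

\subsection{Representatives and Cores}

Scan the clients in nondecreasing order of $C_j$. Add $j$ to the set $T$ of \emph{representatives} if $d(j,s)>KC_j$ for every $s$ already in $T$. Then:
\begin{itemize}
\item distinct $s,s'\in T$ satisfy $d(s,s')>K\max\{C_s,C_{s'}\}$;
\item every client $j$ has some $s\in T$ with $C_s\le C_j$ and $d(j,s)\le KC_j$.
\end{itemize}
For $s\in T$, let $D_s$ be the distance to the nearest other representative, so that $D_s>KC_s$. After at most one split per representative, there is a set $F_s$ of facilities nearest to $s$ with $y(F_s)=1$. Thus $C_s=\sum_{i\in F_s}y_id(i,s)$. Define the \emph{core} of $s$ and its \emph{deficiency} by
\[
Q_s:=\{i\in F_s: d(i,s)\le D_s/16\},\qquad \delta_s:=1-y(Q_s).
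\]
The cores are pairwise disjoint. By Markov's inequality,
\begin{equation}\label{eq:delta}
\delta_sD_s\le16\,C_s,\qquad\text{and hence}\qquad \delta_s\le 1/2500 .
\end{equation}
If $|T|=1$, we set $D_s=\infty$ and read $0\cdot\infty$ as $0$. In that case $Q_s=F_s$ and $\delta_s=0$.

A facility is \emph{loose} if it lies in no core. Let $L$ be the set of loose facilities.

\begin{definition}[Excess]
The \emph{excess} of the solution is $R:=y(L)+\sum_{s\in T}\delta_s$.
\end{definition}

\subsection{Closing Representatives}

The following procedure is essentially that of Charikar and Li~\cite{CL}. We need a conditional form of its guarantee, so we include the proof. Its input is, for each $s\in T$, a set $W_s$ with $Q_s\subseteq W_s\subseteq F_s$ and a number $p_s\in[0,1/2]$. If $|T|=1$, we require $p_s=0$.

\begin{enumerate}
\item Match the representatives greedily, always pairing the two closest unmatched ones.
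\item Start from $X_s=p_s$. A \emph{step} takes two fractional coordinates and changes them by opposite random amounts of mean zero, within $[0,1]$, so that at least one becomes integral. Apply a step to each matched pair whose coordinates are both fractional. Then apply steps to arbitrary pairs until at most one coordinate is fractional. Round that coordinate to $1$ with probability equal to its value, and to $0$ otherwise.
\item Call $s$ \emph{closed} if $X_s=1$. For every other $s$, independently open one facility of $W_s$, chosen with probability proportional to $y$. Let $S$ be the set of opened facilities.
\end{enumerate}

\begin{lemma}\label{lem:close}
The procedure closes each $s$ with probability $p_s$, and always $1\le|S|\le\lceil\sum_s(1-p_s)\rceil$. For every $s\in T$,
\[
\E[d(s,S)]\le 2C_s+3p_sD_s .
\]
The same bound holds conditionally on the event that a given representative $s'\ne s$ is closed.
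\end{lemma}

\begin{proof}
Each $X_s$ is a martingale. Steps preserve $\sum_sX_s$, so at least $\lfloor\sum_sp_s\rfloor$ representatives are closed. This gives the upper bound on $|S|$.

A step on the pair $\{s,s'\}$ does not increase $X_sX_{s'}$ in expectation, and every other operation preserves this expectation. Hence
\[
\Pr[s\text{ closed}\mid s'\text{ closed}]\le p_s .
\]
The two values in a matched pair sum to at most $1$, so one of them is $0$ once that pair has been processed. Thus a matched pair is never closed entirely, and $S\neq\emptyset$.

Now fix the set of closed representatives. If $s$ is not closed, its facility is at expected distance at most $C_s/y(W_s)\le2C_s$ from $s$. Suppose $s$ is closed. By the greedy rule, either $s$ or its nearest representative belongs to a matched pair of length at most $D_s$. So some representative $o\ne s$ with $d(s,o)\le2D_s$ is not closed. Its facility is at expected distance at most $2C_o\le2d(s,o)/K\le D_s$ from $o$, hence at most $3D_s$ from $s$. Averaging over the set of closed representatives proves both bounds.
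\end{proof}

\subsection{Solutions of Large Excess}

\begin{lemma}\label{lem:shed}
Let $c\ge1$ be an integer with $R\ge c+1$. Then $k-c\ge1$ and
\[
\LP(k-c)\le\Big(1+\frac{2Kc}{R-1}\Big)\LP(k).
\]
\end{lemma}

\begin{proof}
Run the procedure with $W_s=Q_s$ and $p_s=2\delta_s$. The number of opened facilities is at most
\[
1+\sum_s(1-2\delta_s)=1+\sum_sy(Q_s)-\sum_s\delta_s\le k-R+1 .
\]
By Lemma~\ref{lem:close} and \eqref{eq:delta}, $\E[d(s,S)]\le98C_s$ for each $s\in T$. So $\E[d(j,S)]\le(K+98)C_j\le 2KC_j$ for every client $j$. Some outcome is therefore an integer solution with at most $k-R+1$ facilities and cost at most $2K\cdot\LP$.

Mix this solution, with weight $c/(R-1)\le1$, with $(x,y)$. The result is a fractional solution of total mass at most $k-c$ and of the stated cost. Since it assigns every client, $k-c\ge1$.
\end{proof}

\subsection{Cost Analysis}

Both of our roundings will be compared with the same benchmark. For a client $j$, let $\sigma(j)$ be a nearest representative. Writing $\sigma=\sigma(j)$, define
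\[
\Psi_j(\gamma):=\sum_{i\in Q_\sigma}y_i\,d(i,j)+\gamma\sum_{i\in F_\sigma\setminus Q_\sigma}y_i\,d(i,\sigma)+\delta_\sigma\big(d(j,\sigma)+50\,C_\sigma\big).
\]

\begin{lemma}\label{lem:bench}
For every $\gamma\in[3/2,2]$, we have $\sum_j\Psi_j(\gamma)\le\gamma\cdot\LP+108K\,R\,\Gamma$.
\end{lemma}

\begin{proof}
Fix $j$. Write $\sigma=\sigma(j)$, $r=d(j,\sigma)$, $D=D_\sigma$, $Q=Q_\sigma$ and $\delta=\delta_\sigma$. Let $h=x_j(Q)$ and $\ell=x_j(L)$. We have $r\le KC_j$, and so $C_\sigma\le(K+1)C_j$ by \eqref{eq:lip}. We will show that
\begin{equation}\label{eq:client}
\Psi_j(\gamma)\le\gamma C_j+108K(\ell+\delta h)\,C_j .
\end{equation}
This suffices. Indeed, by \eqref{eq:load}, the terms $\ell C_j$ sum to at most $\Gamma y(L)$, and the terms $\delta hC_j$ sum to at most $\Gamma\sum_s\delta_s$.

For any representative $s\ne\sigma$, we have $D_s\le d(s,\sigma)\le2d(j,s)$. Therefore
\begin{equation}\label{eq:other}
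d(i,j)\ge d(j,s)-D_s/16\ge\tfrac78\,d(j,s)\qquad\text{for all }i\in Q_s .
\end{equation}

\emph{Case 1: $r>D/4$.} Facilities of $Q$ are at distance at least $r-D/16\ge\frac34r$ from $j$. By \eqref{eq:other}, so are the facilities of all other cores. Hence $C_j\ge\frac34(1-\ell)r$. On the other hand, the triangle inequality and \eqref{eq:delta} give
\[
\Psi_j(\gamma)\le r+2C_\sigma+50\delta C_\sigma\le r+3D/K\le\tfrac98r .
\]
So $\Psi_j(\gamma)\le\frac32C_j+\frac98\ell r$, which implies \eqref{eq:client}.

\emph{Case 2: $r\le D/4$.} We first claim that
\begin{equation}\label{eq:h}
1-h\le\ell+\delta .
\end{equation}
If $j$ uses no core other than $Q$, then $1-h=\ell$. Suppose it uses another core. Facilities of $Q$ are within $\frac5{16}D$ of $j$. By \eqref{eq:other}, those of other cores are at distance at least $\frac78\cdot\frac34D>\frac5{16}D$. So $j$ uses all of $Q$, and $1-h=\delta$. This proves the claim.

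In the first sum of $\Psi_j(\gamma)$, write $y_i=x_{ij}+(y_i-x_{ij})$, and apply $d(i,j)\le d(i,\sigma)+r$ to the second part. That part has total mass $1-\delta-h$. Since $\gamma\ge1$, we get
\[
\Psi_j(\gamma)\le\sum_{i\in Q}x_{ij}d(i,j)+\gamma\Big(C_\sigma-\sum_{i\in Q}x_{ij}d(i,\sigma)\Big)+(1-h)r+50\delta C_\sigma .
\]
By the first inequality of \eqref{eq:lip}, the expression in parentheses is at most
\[
\sum_{i\notin Q}x_{ij}d(i,\sigma)\le\sum_{i\notin Q}x_{ij}d(i,j)+(1-h)r .
\]
Using $\gamma\le2$ and then \eqref{eq:h},
\[
\Psi_j(\gamma)\le\gamma C_j+3(1-h)r+50\delta C_\sigma\le\gamma C_j+54K(\ell+\delta)C_j .
\]
Finally, \eqref{eq:h} gives $h+\ell\ge1/2$. Hence $\delta\le2\delta(h+\ell)\le2\delta h+\ell$, and \eqref{eq:client} follows.
\end{proof}

\subsection{Opening at Most $k$ Facilities}

Let the \emph{owner} of a facility $i$ be a representative $s$ minimizing
\[
d(i,s)+50\,C_s ,
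\]
with ties broken arbitrarily. Let $U_s$ be the set of facilities in $F_s$ that $s$ owns, and let $\xi_s:=1-y(U_s)$.

If $|T|\geq2$ and $i\in Q_s$, the displayed quantity is less than $D_s/2$, while every other representative is at distance at least $\frac{15}{16}D_s$ from $i$. So in all cases $Q_s\subseteq U_s$ and $\xi_s\le\delta_s$. We run the procedure with $W_s=U_s$ and $p_s=\xi_s$.

\begin{lemma}\label{lem:exact}
This rounding opens at most $k$ facilities, and $\E[d(j,S)]\le\Psi_j(2)$ for every client $j$.
\end{lemma}

\begin{proof}
The sets $U_s$ are disjoint and $k$ is an integer, so $|S|\le\lceil\sum_sy(U_s)\rceil\le k$.

Let $\sigma=\sigma(j)$ and $r=d(j,\sigma)$. If $\xi_\sigma>0$, let $B:=\E[d(\sigma,S)\mid\sigma\text{ closed}]$; otherwise let $B:=0$. Take any $i\in F_\sigma\setminus U_\sigma$, and let $o\ne\sigma$ be its owner. By Lemma~\ref{lem:close} and \eqref{eq:delta},
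\[
\E[d(o,S)\mid\sigma\text{ closed}]\le2C_o+3\delta_oD_o\le50\,C_o .
\]
The definition of the owner now lets us replace $C_o$ by $C_\sigma$:
\[
B\le d(\sigma,i)+d(i,o)+50\,C_o\le2d(i,\sigma)+50\,C_\sigma .
\]
Multiply by $y_i$ and sum over $i\in F_\sigma\setminus U_\sigma$. This bounds $\xi_\sigma B$, and so
\begin{align*}
\E[d(j,S)]&\le\sum_{i\in U_\sigma}y_id(i,j)+\xi_\sigma(r+B)\\
&\le\sum_{i\in U_\sigma}y_id(i,j)+2\sum_{i\in F_\sigma\setminus U_\sigma}y_id(i,\sigma)+\xi_\sigma(r+50\,C_\sigma).
\end{align*}
The set $U_\sigma\setminus Q_\sigma$ has mass $\delta_\sigma-\xi_\sigma$. Applying $d(i,j)\le d(i,\sigma)+r$ on this set shows that the last line is at most $\Psi_j(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $c_0$ to be a positive integer. Let $R_0:=1+40000\,Kc_0$.

If $R\ge R_0$, run the algorithm of Theorem~\ref{thm:pseudo} with budget $k-c_0$. It opens at most $k$ facilities. By Lemma~\ref{lem:shed}, its expected cost is at most $1.9999\,(1+1/20000)\LP\le2\cdot\LP$.

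If $R<R_0$, use the rounding above. By Lemmas~\ref{lem:bench} and~\ref{lem:exact}, its expected cost is at most $2\cdot\LP+108KR_0\Gamma$.
\end{proof}

\section{One Extra Facility}\label{sec:plusone}

The factor $2$ above arises when a closed representative must travel past a loose facility to reach another core. With one spare facility, we can instead open loose facilities and close the representatives around them.

\begin{lemma}\label{lem:greedy}
There is a randomized polynomial-time algorithm that opens at most $k+1$ facilities and has expected cost at most $\sum_j\Psi_j(3/2)$.
\end{lemma}

We start from one facility for each representative and make greedy moves until the budget is nearly met. We need to save $N:=|T|-k$ facilities. Define
\[
n_s:=|\{j:\sigma(j)=s\}|,\qquad P:=\sum_{s\in T}n_s\sum_{i\in F_s\setminus Q_s}y_i\,d(i,s).
\]
For a loose facility $i$, let $J_i:=\{s:i\in F_s\}$. For distinct $s,s'\in T$, let $w_{ss'}:=y(F_s\cap Q_{s'})$. Each facility of $F_s\setminus Q_s$ is loose or lies in another core, so
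\begin{equation}\label{eq:pieces}
\delta_s=y(F_s\cap L)+\sum_{s'\ne s}w_{ss'} .
\end{equation}
Since $k\ge|T|-\sum_s\delta_s+y(L)$, summing \eqref{eq:pieces} gives
\[
N\le A:=\sum_{i\in L}y_i\,(|J_i|-1)^++\sum_{s\ne s'}w_{ss'} .
\]

\subsection{Algorithm Definition}

A representative is \emph{available}, \emph{protected}, or \emph{closed}. Initially $s'$ is protected if $\sum_{s\neq s'}w_{ss'}>1/50$, and is available otherwise. There are two kinds of moves.
\begin{enumerate}
\item Take a loose facility $i$ such that the set $J$ of available members of $J_i$ has $|J|\ge2$. Open $i$ and close all of $J$. The \emph{saving} is $|J|-1$, and the \emph{price} is $\sum_{s\in J}n_sd(s,i)$.
\item Take an available $s$ and a representative $s'\neq s$ that is not closed. Close $s$ and protect $s'$. The saving is $1$, and the price is $n_sd(s,s')$.
\end{enumerate}
Let $g$ be the total saving so far. While $g<N$, choose a move of smallest price per unit of saving, and make it if its saving is at most $N-g$. If its saving is larger, it is a move of the first kind. In that case open $i$, close only the $N-g$ members of $J$ with smallest $n_sd(s,i)$, pay the price of those members, and stop.

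Finally, for each $s\in T$ choose $f_s\in Q_s$ with probability proportional to $y$. Open $f_s$ if $s$ is not closed. The total saving is at least $N-1$, so at most $k+1$ facilities are opened.

\subsection{Cost Analysis}

\begin{claim}\label{claim:price}
While $g<N$, some move exists. The total price paid is at most $\frac65P$.
\end{claim}

\begin{proof}
If $N\le0$, no move is made, so assume $A\ge N>0$. At a given moment, give weight $y_i$ to the first-kind move at $i$, and weight $w_{ss'}$ to the second-kind move $(s,s')$, whenever these moves exist. For $i\in Q_{s'}$ we have $d(s,i)\ge\frac{15}{16}d(s,s')$. So the weighted total price is at most $\frac{16}{15}P$.

If all representatives were available, the weighted total saving would be $A$. By \eqref{eq:pieces}, making $s$ unavailable reduces it by at most $\delta_s\le1/2500$. Closing $s'$ reduces it further by at most $\sum_{s\ne s'}w_{ss'}$. This is at most $1/50$, since $s'$ was not initially protected.

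At most $50A$ representatives are initially protected. The moves made so far have closed or protected at most $2g\le2A$ others. Hence the weighted total saving is at least
\[
A\Big(1-\frac{52}{2500}-\frac2{50}\Big)\ge\frac9{10}A .
\]
So some move exists, and the chosen one has price at most $\pi:=\frac{16}{15}\cdot\frac{10}9\cdot\frac PA$ per unit of saving.

A truncated last move closes the $N-g$ cheapest members of $J$. The average price of a member is at most $\pi(|J|-1)/|J|\le\pi$, so this move pays at most $(N-g)\pi$. The total price is therefore at most $N\pi\le\frac{32}{27}P\le\frac65P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
The moves do not depend on the random facilities $f_s$, and $\E[d(s,f_s)]\le2C_s$. Consider a client $j$ with $\sigma(j)=s$. If $s$ is not closed, $j$ pays at most $\E[d(j,f_s)]$ in expectation. If $s$ is closed, we use $d(j,s)\le\E[d(j,f_s)]+2C_s$ and distinguish the two kinds of moves.
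\begin{itemize}
\item If $s$ was closed by opening $i$, the additional cost is at most $2C_s+d(s,i)$. This is at most $(1+32/K)\,d(s,i)$, because $d(s,i)>D_s/16$.
\item If $s$ was closed by protecting $s'$, then $f_{s'}$ is opened. The additional cost is at most $2C_s+d(s,s')+2C_{s'}\le(1+4/K)\,d(s,s')$.
\end{itemize}
So the additional costs total at most $(1+32/K)$ times the price paid, which is at most $\frac32P$ by Claim~\ref{claim:price}. Moreover, $y(Q_s)=1-\delta_s$ gives
\[
\E[d(j,f_s)]=\sum_{i\in Q_s}y_id(i,j)+\delta_s\E[d(j,f_s)]\le\sum_{i\in Q_s}y_id(i,j)+\delta_s\big(d(j,s)+2C_s\big).
\]
Summing over $j$ and adding $\frac32P$ gives at most $\sum_j\Psi_j(3/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plusone}]
Let $R_1:=1+2K\beta c/\eps$. If $R\ge R_1$, run the assumed algorithm with budget $k-c$. By Lemma~\ref{lem:shed}, its expected cost is at most $(\beta+\eps)\LP$. Otherwise, Lemmas~\ref{lem:greedy} and~\ref{lem:bench} give $k+1$ facilities of expected cost at most $\frac32\LP+108KR_1\Gamma$.
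\end{proof}

\section{Integrality Gaps with Small Loads}\label{sec:gap}

We now prove Theorem~\ref{thm:lower}. In both instances, distances are shortest-path lengths in a graph with unit edges.

\subsection{Exactly $k$ Facilities}

Let $n>r\ge2$. There are $n$ \emph{leaves}, each holding one client and one facility. For each set of $r$ leaves there is a \emph{hub} facility adjacent to exactly those leaves. Set $k=n-1$ and $\alpha=r/(r-1)\le2$.

Give each leaf mass $1-\alpha/n$, and spread mass $1/(r-1)$ uniformly over the hubs. The total mass is $n-1$. The hubs adjacent to any one leaf have mass $\alpha/n$. So each client has cost $\alpha/n$, and the total cost is $\alpha$.

This solution is optimal. Every facility $i$ has $\sum_j(\alpha-d(i,j))^+=\alpha$, so every feasible solution $(x',y')$ costs at least
\[
\sum_j\Big(\alpha-\sum_iy'_i\,(\alpha-d(i,j))^+\Big)\ge n\alpha-k\alpha=\alpha .
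\]
A leaf has load $\alpha/n$ and a hub has load $r\alpha/n$. Thus $\Gamma=(r/n)\LP$.

An integer solution with no hub misses some leaf, whose client pays $2$. One with a hub misses at least two leaves, whose clients pay at least $1$ each. So $\OPT/\LP\ge2-2/r$. Taking $r$ large and then $n$ large proves the first statement.

\subsection{One Extra Facility}

We use the standard coverage construction behind~\cite{GK,JMS}. Let $k,q\ge3$. There are $kq$ facilities, and one client adjacent to each set of $q$ facilities. The solution $y\equiv1/q$ gives every client cost $1$, which is optimal. Each facility is used by a $1/k$ fraction of the clients, so $\Gamma=\LP/k$.

For any $k+1$ facilities, the fraction of clients adjacent to none of them is
\[
\prod_{u=0}^{q-1}\Big(1-\frac{k+1}{kq-u}\Big)\ge\Big(1-\frac{k+1}{(k-1)q}\Big)^q .
\]
The right side tends to $1/e$ as $k,q\to\infty$. These clients pay $3$, and all others pay $1$. This proves the second statement. \qed

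\section{Discussion}\label{sec:discussion}

The main open problem is to remove the term $O(\Gamma)$ from Theorem~\ref{thm:main}. Our proof restricts the form of a counterexample. If $\OPT\ge(2+\eta)\LP$ for some $\eta>0$, then every optimal LP solution has excess below the absolute constant $R_0$, and has a facility of load $\Omega(\eta)\cdot\LP$. A gap above $2$ could therefore come only from a bounded amount of heavily used fractional mass. Our roundings give the clients of that mass only a constant-factor guarantee.

With one extra facility, the rounding for small excess already achieves $3/2$, which is below the lower bound of $1+2/e$. So in the small-load regime, the remaining interval $[1+2/e,\,1.9999]$ depends entirely on the constant in Theorem~\ref{thm:pseudo}. By Theorem~\ref{thm:plusone}, any rounding of the natural LP with factor $1+2/e+\eps$ and $O_\eps(1)$ extra facilities closes it.

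\end{document}
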